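\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algpseudocode}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{fact}{Fact}[section]
\newtheorem{defi}{Definition}[section]

\newcommand{\cO}{\mathcal{O}}
\newcommand{\tcO}{\tilde{\mathcal{O}}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\rh}{\rho_{\mathrm{h}}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\sv}{sv}

\title{Sample-optimal quantum state tomography\\ from $\cO(r)$ efficient basis measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Learning a rank-$r$ state in dimension $D=2^n$ to trace-norm accuracy $\epsilon$ from nonadaptive single-copy measurements requires $\Omega(Dr^2/\epsilon^2)$ copies. At least $r$ measurement bases are needed if the same bases are to serve for every accuracy. We give a protocol that meets both bounds up to constant factors, with every basis implemented by an ancilla-free circuit of $\mathrm{poly}(n)$ gates. In particular, a constant number of efficient bases suffices for sample-optimal tomography of pure states. The best previous protocol loses polylogarithmic factors in the number of bases, and for general rank also in the number of copies. We show that nonadaptive Clifford measurements cannot close this gap, since they need $\Omega(r\log(D/r))$ bases. Our reconstruction glues small blocks of the state together along an expander graph. Up to logarithmic factors, it takes time $Dr^2$ and memory $Dr$ given the outcome histograms. It makes no assumption on the spectrum and extends to approximately low-rank states.
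\end{abstract}

\section{Motivation}

The goal of quantum state tomography is to turn measurements on copies of an unknown state $\rho$ into a classical description $\sigma_\star$ with $\|\sigma_\star-\rho\|_1\leq\epsilon$. We consider $n$ qubits, write $D=2^n$, and are mainly interested in states whose rank $r$ is small compared to $D$.

We work in the basis measurement model of Stilck Fran\c{c}a, Brand\~ao and Kueng \cite{FBK20}. A \emph{setting} is an $n$-qubit unitary $U$. It is applied to one copy of $\rho$ and followed by a computational basis readout, so the outcome is a sample from
\begin{equation}
p_U(\rho)=\big(\langle i|U\rho U^\dagger|i\rangle\big)_{i=1}^D .
\end{equation}
Ancillas are not allowed, because with them any random choice among bases would count as a single setting. Following \cite{FBK20}, we track four costs.
\begin{enumerate}
\item[i.] \emph{Settings $M$.} Rank-$r$ states have $2Dr-r^2-1\geq r(D-1)$ parameters, and one basis supplies $D-1$ numbers. Bases that support arbitrarily high accuracy therefore have $M\geq r$; see \cite{HMW13,KW17} for sharper statements.
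\item[ii.] \emph{State copies $N$.} Nonadaptive single-copy protocols need $N=\Omega(Dr^2/\epsilon^2)$ for small $\epsilon$ \cite{HHJ17,LN25}; see also \cite{NZ26}.
\item[iii.] \emph{Classical memory.} The output alone consists of $\Omega(Dr)$ numbers.
\item[iv.] \emph{Classical runtime.} Ideally, this should not exceed the time spent reading the outcomes.
\end{enumerate}
In addition, each $U$ should have a circuit of size polynomial in $n$.

The Hamiltonian Updates algorithm of \cite{FBK20} meets i.--iii.\ up to logarithms and powers of $1/\epsilon$. Cho and Kim recently removed the extra powers of $1/\epsilon$ from $M$ and $N$ \cite{CK26}. Both algorithms refine a guess in rounds and spend fresh bases in each round, so $M$ grows with the accuracy. In both, it also grows with the number of qubits. We show that neither dependence is necessary.

\section{Overview of results}

\begin{table}[t]
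\centering
{\scriptsize
\begin{tabular}{|l|c|c|c|c|c|}
\hline
& \textbf{circuits} & \textbf{basis settings} & \textbf{state copies} & \textbf{runtime} & \textbf{memory}\\
\hline\hline
lower bounds & arbitrary & $\Omega(r)$ & $\Omega(Dr^2\epsilon^{-2})$ & $\Omega(Dr)$ & $\Omega(Dr)$\\
\hline
Prop.~\ref{prop:clifford} & Clifford & $\Omega(r\log(D/r))$ & -- & -- & --\\
\hline\hline
\cite{GKKT20} & 2-design & $\cO(D)$ & $\tcO(Dr^2\epsilon^{-2})$ & $\tcO(D^3)$ & $\tcO(D^2)$\\
\hline
\cite{FBK20} & 4-design & $\tcO(r\epsilon^{-2})$ & $\tcO(Dr^2\epsilon^{-4})$ & $\tcO(D^2r^{5/2}\epsilon^{-5})$ & $\tcO(Dr\epsilon^{-2})$\\
\hline
\cite{COK26} & Clifford & $\tcO(r^2\epsilon^{-2})$ & $\tcO(Dr^2\epsilon^{-2})$ & -- & --\\
\hline
\cite{CK26}, $r=1$ & Clifford & $\cO(n^3+\log\epsilon^{-1})$ & $\cO(D\epsilon^{-2})$ & $\tcO(D)$ & $\tcO(D)$\\
\hline
\cite{CK26}, any $r$ & Clifford & $\tcO(r)$ & $\tcO(Dr^2\epsilon^{-2})$ & -- & --\\
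\hline
this work & $\cO(n^4)$ gates & $\cO(r)$ & $\cO(Dr^2\epsilon^{-2})$ & $\tcO(Dr^2)$ & $\tcO(Dr)$\\
\hline
\end{tabular}}
\caption{\emph{Costs of single-copy tomography at constant failure probability.} The symbol $\cO$ hides absolute constants only, while $\tcO$ also hides polylogarithmic factors. Runtime is counted from the outcome histograms. A dash means that no bound is quoted here.}
\label{tab:comparison}
\end{table}

We construct a nonadaptive protocol with efficient circuits that matches i.\ and ii.\ up to absolute constants, and iii.\ and iv.\ up to logarithms. Table~\ref{tab:comparison} compares it with earlier work. The bases do not depend on $\epsilon$, so higher accuracy only requires more shots with the same circuits.

\subsection{Algorithm and theoretical guarantee}

We call the procedure \emph{Block Synchronization} (Algorithm~\ref{alg:main}). A random circuit $V$, the \emph{scrambler}, first spreads the support of $\rho$ evenly over blocks of $b=\cO(r+n)$ coordinates. (We take the failure probability to be constant in this outline.) We identify the blocks with the vertices of a bipartite expander of degree eight.

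The edges of this graph split into eight perfect matchings. For each matching, one controlled modular addition lines up the two endpoints of every edge. Tomography on only $\log_2(2b)$ qubits, together with a readout of the other qubits, then estimates the $2b\times 2b$ submatrix of $V\rho V^\dagger$ on all edges of the matching at once. This takes $\cO(r)$ bases.

From the submatrix on an edge we compute a \emph{transfer matrix}. It predicts one block of a vector in the support of $V\rho V^\dagger$ from the neighbouring block. Averaging these predictions gives a block-sparse matrix $F$ that approximately fixes $V\rho V^\dagger$. Expansion forces the vectors approximately fixed by $F$ to lie near a subspace of dimension $\cO(b)$, and we find this subspace by power iteration. A second group of $\cO(r)$ bases determines the state within it.

\begin{algorithm}[t]
\caption{\textit{Block Synchronization} (notation and parameters are fixed in App.~\ref{sec:analysis})}
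\label{alg:main}
\begin{algorithmic}[1]
\State \textbf{Input:} rank $r$, accuracy $\epsilon$, failure probability $\delta$.
\State draw scramblers $V,V'$ and block measurements $(H_j)$, $(H'_j)$
\State measure $s=\lceil Dr/\epsilon^2\rceil$ copies in each setting $H_jS_iV$ (stage one) and $H_j'V'$ (stage two)
\For{each edge $e=\{v,w\}$} \Comment{stage one: find the support}
\State decode the block $\hat X_e$ and compute the transfer matrices $T_{vw},T_{wv}$
\EndFor
\State $F\gets\frac18\sum_{(v,w)}Q_v^\dagger T_{vw}Q_w$ and $J\gets\I-\frac15(\I-F)^\dagger(\I-F)$ \Comment{stored implicitly}
\State draw a $D\times k$ standard complex Gaussian matrix $\Omega$
\State $\hat W\gets$ an isometry onto the range of $V^\dagger J^q\Omega$
\For{each stage-two block $a$} \Comment{stage two: find the state on the support}
\State decode the block $\hat X_a$ and set $Y_a\gets Q'_aV'\hat W$
\EndFor
\State $\hat R\gets\frac{b'}{D}\sum_aY_a^+\hat X_a(Y_a^+)^\dagger$
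\State \textbf{Output:} $\sigma_\star$, obtained from $\hat W\hat R\hat W^\dagger$ by keeping the (at most) $r$ largest positive eigenvalues and normalizing. If there are none, output any pure state.
\end{algorithmic}
\end{algorithm}

For $X\succeq0$, let $\tau_r(X)$ be the sum of all but the $r$ largest eigenvalues. It vanishes if $X$ has rank at most $r$.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ with the following property. Fix $D=2^n$, $1\leq r\leq D$ and $\delta\in[e^{-\sqrt D},\frac12]$. Algorithm~\ref{alg:main} draws
\[
M\leq Cr
\]
settings from a distribution that depends only on $n,r,\delta$. Each is an ancilla-free circuit of $\cO(n^2\log^2(D/\delta))$ one- and two-qubit gates. For every state $\rho$ and every $\epsilon\in(0,1)$, the algorithm (run with accuracy a small constant times $\epsilon$) measures
\[
N\leq CDr^2/\epsilon^2
\]
copies. With probability at least $1-\delta$, it returns the eigendecomposition of a state $\sigma_\star$ of rank at most $r$ with
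\[
\|\sigma_\star-\rho\|_1\leq\epsilon+C\tau_r(\rho).
\]
Given the histograms, it uses time $\tcO(Dr^2)$ and memory $\tcO(Dr)$, where $\tcO$ hides a polynomial in $\log(D/(\epsilon\delta))$.
\end{thm}

The bounds on $M$ and $N$ do not depend on $\delta$. Higher confidence costs only gates and classical postprocessing.

\subsection{Connections to expander graphs and stabilizer measurements}

Recovering a low-rank matrix from overlapping submatrices is a synchronization problem. Each submatrix determines some rows of a factor of the state up to a unitary, and these unitaries have to be aligned. Doing so directly is unstable for two reasons. Small eigenvalues of $\rho$ make the alignment ill-conditioned, and errors accumulate along paths in the graph.

Two deterministic lemmas remove these obstacles. Lemma~\ref{lem:transfer} gives a formula for a transfer matrix whose norm is always below $1.03$ and whose residual is proportional to the noise, whatever the spectrum of $\rho$. Lemma~\ref{lem:count} shows that for \emph{any} matrices of this norm on the edges of the expander, $F$ has only $\cO(b)$ singular values above $0.98$. The spectral gap we rely on is therefore present for all data. No refinement with fresh bases is needed, which is why $M$ does not depend on $\epsilon$.

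Our circuits contain non-Clifford gates, and this is unavoidable. On average, a Clifford basis reveals at most $1/r$ of the $\log_2(D/r)$ sign bits of a random rank-$r$ stabilizer state. Hence nonadaptive Clifford protocols need $\frac12 r\log_2(D/r)$ settings when $r$ is a power of two, even with unlimited copies (Proposition~\ref{prop:clifford}).

\section{Summary and comparison to relevant existing work}

The closest results are the few-setting protocols in Table~\ref{tab:comparison}. Compared with \cite{FBK20}, Theorem~\ref{thm:main} saves a factor of at least $\log(D)/\epsilon^2$ in both settings and copies. The runtime drops from quadratic to nearly linear in $D$, which is also below the $\tcO(D^{3/2}r^3\epsilon^{-9})$ runtime of the quantum implementation given there.

Cho, Oh and Kim \cite{COK26} reached nearly optimal $N$ with $\tcO(r^2/\epsilon^2)$ shallow Clifford settings. Shadow bootstrapping \cite{CK26} is the strongest earlier result that we know. For pure states it uses $\cO(n^3+\log(1/\epsilon))$ settings at constant confidence, and $\cO(D\log(1/\delta)/\epsilon^2)$ copies. We use $\cO(1)$ settings and $\cO(D/\epsilon^2)$ copies. For general rank it uses $\tcO(r)$ settings and $\tcO(Dr^2/\epsilon^2)$ copies, and we remove the logarithms from both.

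It has long been known that few bases determine a low-rank state from \emph{exact} probabilities, both for Haar-random bases \cite{Vor13} and for explicit ones \cite{CHK16,BDK16}. Some of these works prove stability, but they do not give a copy complexity in terms of $D$ and $\epsilon$. To our knowledge, Theorem~\ref{thm:main} is the first result that combines $\cO(r)$ efficient bases with the optimal number of copies, even for $r=1$.

Several of our ingredients have precedents. Expanders and synchronization were brought to phase retrieval in \cite{ABFM14}, and $\I-F$ is a non-unitary relative of the connection Laplacian \cite{BSS13}. Completion from overlapping principal submatrices appears in \cite{BY14,BDK16,SVD26}, and conditional pure states are glued along a tree in \cite{GGH26}. Lemma~\ref{lem:count} is in the spirit of bounds on the threshold rank of label-extended graphs \cite{Kol11,AHRS25}. Transferring high moments from the Haar measure to designs was used for tomography in \cite{HKOT23}. Our analysis of small Haar-random blocks follows standard compressed sensing arguments \cite{CP11,KKRT16}; see \cite{Vor13,LL26} for related pure-state statements.

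The result has limitations. The constants are large and unoptimized, so it is a statement about scaling, and we report no numerical experiments. The circuits are deeper than the logarithmic-depth circuits of \cite{COK26,CK26}. As in those works, the guarantee holds with high probability for each fixed state, and we do not claim it for all states simultaneously. Finally, worst-case setting-dependent errors of size $\nu$ add $\cO(r\sqrt\nu)$ to our error (Theorem~\ref{thm:noise}). This is independent of $D$, but weaker than the linear dependence on $\nu$ in \cite{FBK20}.

\appendix
\part*{Appendix}

\paragraph*{Roadmap}
App.~\ref{sec:analysis} specifies the protocol and bounds the reconstruction error in terms of the error in the data. It uses two measurement primitives, which are constructed independently in App.~\ref{sec:primitives}. That section also contains the gate count and the Clifford lower bound. App.~\ref{sec:stability} bounds the error in the data, and App.~\ref{sec:postprocessing} bounds the classical costs and completes the proof of Theorem~\ref{thm:main}.

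We write $\|\cdot\|_p$ for Schatten norms, $\|\cdot\|$ for the operator norm or the Euclidean norm, and $A^+$ for the pseudoinverse. The relation $x\lesssim y$ means $x\leq Cy$ for an absolute constant $C$.

\section{Error analysis for Block Synchronization}\label{sec:analysis}

\subsection{Parameters and settings}

Let $u$ be the smallest even integer with $u\geq\log(100D^3/\delta)$. The range of $\delta$ gives $n\lesssim u\lesssim\sqrt D$. Let $\omega=\epsilon/D^2$, which serves as a numerical tolerance.

\begin{defi}[Flatness]
Let $b$ divide $D$, and let $Q_v:\C^D\to\C^b$ select the $v$-th block of $b$ consecutive coordinates. A unitary $V$ is \emph{$b$-flat} on a subspace $\cS$ if
\[
0.99\tfrac bD\|x\|^2\leq\|Q_vVx\|^2\leq1.01\tfrac bD\|x\|^2\quad\text{for all $x\in\cS$ and all $v$.}
\]
\end{defi}

Lemma~\ref{lem:flat} shows that a scrambler is $b$-flat on a fixed $\cS$ with high probability if $b\geq C_1(\dim\cS+u)$, where $C_1\geq1$ is an absolute constant. Flatness is automatic for $b=D$.

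\begin{defi}[Stable block measurement]
A list $(H_j)$ of $B\times B$ unitaries together with a decoder is \emph{stable} if the following holds. For every $X\succeq0$ and all real data $y_j=p_{H_j}(X)+f_j+g_j$, the decoder maps $(y_j)$ to a Hermitian matrix $\hat X$ with
\begin{equation}\label{eq:stable}
\|\hat X-X\|_2\leq81\Big(\frac{\tau_r(X)+\sqrt B\,\|f\|_{\ell_2}}{\sqrt r}+\|g\|_{\ell_1}+\omega\Big).
\end{equation}
Here $f$ and $g$ are the concatenations of the $f_j$ and of the $g_j$.
\end{defi}

We fix three sizes, all of which are $\cO(r+u)$:
\begin{itemize}
\item $b$ is the smallest power of two such that $b\geq C_1(2r+u)$ and $\log_2(D/2b)$ is an even integer (possibly negative);
\item $k=\min\{2^{13}b,D\}$;
\item $b'$ is the smallest power of two with $b'\geq\min\{C_1(k+2r+u),D\}$.
\end{itemize}
If $k=D$, stage one is skipped and $\hat W=\I$. Proposition~\ref{prop:block} provides stable lists $(H_j)$ for $B=2b$ and $(H_j')$ for $B=b'$, each with $\cO(r)$ members.

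\paragraph{Stage one.} Suppose $k<D$. Then $K=D/2b$ equals $h^2$ for a power of two $h$. Let $\pi_1,\dots,\pi_8$ be the permutations of $\mathbb Z_h^2$ that send $(x,y)$ to
\[
(x\pm2y,\,y),\quad(x\pm(2y+1),\,y),\quad(x,\,y\pm2x),\quad(x,\,y\pm(2x+1)).
\]

\begin{fact}[{Margulis--Gabber--Galil expander \cite[Thm.~8.2]{HLW06}}]\label{fact:expander}
The symmetric stochastic matrix $A=\frac18\sum_{i,a}|a\rangle\langle\pi_i(a)|$ has norm at most $\lambda=5\sqrt2/8<0.884$ on the orthogonal complement of the constant vector.
\end{fact}

Write $\C^D=\C^2\otimes\C^K\otimes\C^b$, so that blocks of size $b$ are labelled by vertices $v\in\{0,1\}\times\mathbb Z_h^2$. For each pair $(i,a)$ we place an edge between $v=(0,a)$ and $w=(1,\pi_i(a))$. Parallel edges are kept distinct, and every vertex has degree eight. For such an edge $e$, let $G_e:\C^D\to\C^{2b}$ be the matrix $Q_vV$ stacked on top of $Q_wV$.

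Let $S_i$ act on the first two registers by $|0,a\rangle\mapsto|0,a\rangle$ and $|1,\pi_i(a)\rangle\mapsto|1,a\rangle$. The stage-one settings are $H_jS_iV$, where $H_j$ acts on the first and third registers. In this setting, the outcomes whose middle register equals $a$ have probabilities $p_{H_j}(G_e\rho G_e^\dagger)$, where $e$ is the edge labelled $(i,a)$. Applying the decoder to the corresponding empirical frequencies gives $\hat X_e$.

\paragraph{Stage two.} Let $Q_a'$ select blocks of size $b'$ and put $G_a=Q'_aV'$. The settings are $H_j'V'$, where $H_j'$ acts on the last $\log_2b'$ qubits. The outcomes in block $a$ have probabilities $p_{H_j'}(G_a\rho G_a^\dagger)$, and decoding gives $\hat X_a$.

\medskip
There are $M=\cO(r)$ settings in total. Concatenate all empirical frequencies into a vector $y$ and all ideal probabilities into a vector $p$. Every coordinate belongs to exactly one edge or one stage-two block. Fix any splitting $y-p=f+g$, abbreviate $\tau=\tau_r(\rho)$, and define
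\begin{equation}\label{eq:eta}
\eta^2=\frac{\epsilon^2+\tau^2+D\|f\|_{\ell_2}^2}{r}+\|g\|_{\ell_1}.
\end{equation}
In App.~\ref{sec:stability}, $f$ will be shot noise and $g$ will come from imperfect hardware.

\subsection{Errors on individual blocks}

Split the spectral decomposition of $\rho$ into $\rho_0+\rho_1+\cdots$, where $\rho_0$ contains the $r$ largest eigenvalues, $\rho_1$ the next $r$, and so on. Let $\rh=\rho_0+\rho_1$. Every eigenvalue of $\rho_{i+1}$ is at most $\tr(\rho_i)/r$, and therefore
\begin{equation}\label{eq:shell}
\sum_{i\geq2}\|\rho_i\|_2\leq\sum_{i\geq1}\frac{\tr\rho_i}{\sqrt r}=\frac{\tau}{\sqrt r}.
\end{equation}
Until Theorem~\ref{thm:detail} we assume the following three conditions.
\begin{enumerate}
\item[(a)] The lists $(H_j)$ and $(H_j')$ are stable.
\item[(b)] $V$ is $b$-flat on $\ran\rh$ and on each $\ran\rho_i$, $i\geq2$.
\item[(c)] $V'$ is $b'$-flat on $\ran\rh+\ran\hat W$ and on each $\ran\rho_i$, $i\geq2$.
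\end{enumerate}
The analysis of stage one does not use (c).

\begin{lem}\label{lem:local}
Let $e$ range over the edges, with $B=2b$, or over the stage-two blocks, with $B=b'$. Then $\Delta_e:=\|\hat X_e-G_e\rh G_e^\dagger\|_2\leq\alpha_e+\gamma_e$ for nonnegative numbers that obey
\[
\frac DB\sum_e\alpha_e^2\lesssim\eta^2\qquad\text{and}\qquad\sum_e\gamma_e\lesssim\|g\|_{\ell_1}.
\]
\end{lem}

\begin{proof}
By flatness, $\|G_ex\|^2\leq1.01\frac BD\|x\|^2$ on each $\ran\rho_i$. Since $G_e\rho_0G_e^\dagger$ has rank at most $r$,
\[
\tau_r(G_e\rho G_e^\dagger)\leq\tr\big(G_e(\rho-\rho_0)G_e^\dagger\big)\leq1.01\tfrac BD\tau .
\]
By \eqref{eq:shell}, we also have $\|G_e(\rho-\rh)G_e^\dagger\|_2\leq1.01\frac BD\tau/\sqrt r$. Let $f_e,g_e$ be the parts of $f,g$ that belong to $e$. Then \eqref{eq:stable} gives $\Delta_e\leq\alpha_e+\gamma_e$ with
\[
\alpha_e=83\Big(\frac{(B/D)\tau+\sqrt B\|f_e\|_{\ell_2}}{\sqrt r}+\omega\Big),\qquad\gamma_e=81\|g_e\|_{\ell_1}.
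\]
Sum over the at most $8D/B$ values of $e$ and use $(D\omega)^2\leq\epsilon^2/r$.
\end{proof}

\subsection{Transfer matrices}

The next lemma is a noise-tolerant form of Douglas' factorization lemma \cite{Dou66}. Put $\kappa^2=1.05$. Given $b\times b$ matrices $A_1,A_2$, let $\Theta$ be the positive part of $A_1^\dagger A_1-\kappa^2A_2^\dagger A_2$ and define
\begin{equation}\label{eq:transfer}
\Sigma=\kappa^2A_2^\dagger A_2+\Theta,\qquad T(A_1,A_2)=\kappa^2A_1\Sigma^+A_2^\dagger .
\end{equation}

\begin{lem}\label{lem:transfer}
The matrix $T=T(A_1,A_2)$ obeys $\|T\|\leq\kappa$. Moreover, for every $T_0$ with $\|T_0\|^2\leq101/99$,
\[
\|A_1-TA_2\|_2\leq6\|A_1-T_0A_2\|_2 .
\]
\end{lem}

\begin{proof}
Each of $A_1^\dagger A_1$, $\kappa^2A_2^\dagger A_2$ and $\Theta$ is at most $\Sigma$ in the semidefinite order. Hence $A_1=A_1\Sigma^+\Sigma$, and the matrices
\[
L_1=A_1(\Sigma^+)^{1/2},\qquad L_2=\kappa A_2(\Sigma^+)^{1/2},\qquad L_3=\Theta^{1/2}(\Sigma^+)^{1/2}
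\]
are contractions. The first claim follows from $T=\kappa L_1L_2^\dagger$. Next,
\[
A_1-TA_2=A_1\Sigma^+(\Sigma-\kappa^2A_2^\dagger A_2)=L_1L_3^\dagger\Theta^{1/2},
\]
so $\|A_1-TA_2\|_2^2\leq\tr\Theta$. Let $E=A_1-T_0A_2$. Since $\frac{101}{99\kappa^2}+\frac1{36}\leq1$, Cauchy--Schwarz gives
\[
\|A_1x\|^2\leq\big(\|T_0\|\|A_2x\|+\|Ex\|\big)^2\leq\kappa^2\|A_2x\|^2+36\|Ex\|^2\quad\text{for all $x$.}
\]
Thus $A_1^\dagger A_1-\kappa^2A_2^\dagger A_2\preceq36E^\dagger E$. Taking the trace over the support of $\Theta$ yields $\tr\Theta\leq36\|E\|_2^2$.
\end{proof}

For each edge $e$ and each of its two orientations $(v,w)$, the algorithm sets $T_{vw}=T\big((\hat X_e)_{vw},(\hat X_e)_{ww}\big)$, where the subscripts select $b\times b$ sub-blocks. The matrix $F=\frac18\sum_{(v,w)}Q_v^\dagger T_{vw}Q_w$ is a sum over all oriented edges.

\begin{lem}\label{lem:fixed}
The matrix $\tilde\rho=V\rh V^\dagger$ obeys $\|(\I-F)\tilde\rho\|_2\lesssim\eta$.
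\end{lem}

\begin{proof}
Write $\tilde\rho=W\Lambda W^\dagger$ with $W$ an isometry onto its range, and put $W_v=Q_vW$. By (b), the spectrum of $W_v^\dagger W_v$ lies in $[0.99\frac bD,1.01\frac bD]$.

Fix an oriented edge $(v,w)$ with underlying edge $e$. The relevant sub-blocks of $G_e\rh G_e^\dagger$ are $W_v\Lambda W_w^\dagger$ and $W_w\Lambda W_w^\dagger$. The matrix $T_0=W_vW_w^+$ maps the second to the first, and $\|T_0\|^2\leq101/99$. Both estimated sub-blocks have error at most $\Delta_e$. Lemma~\ref{lem:transfer} and the triangle inequality give
\[
\|(W_v-T_{vw}W_w)\Lambda W_w^\dagger\|_2\leq6(1+\|T_0\|)\Delta_e+(1+\kappa)\Delta_e\leq15\Delta_e .
\]
Let $E_{vw}=(W_v-T_{vw}W_w)\Lambda$. The lower bound on $W_w^\dagger W_w$ implies $\|E_{vw}\|_2\lesssim\sqrt{D/b}\,\Delta_e$. We also have $\|E_{vw}\|_2\lesssim\sqrt{b/D}$, because $\|T_{vw}\|\leq\kappa$ and $\|\Lambda\|_2\leq1$. Together,
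\[
\|E_{vw}\|_2^2\lesssim\tfrac Db\min\{\alpha_e+\gamma_e,\tfrac bD\}^2\lesssim\tfrac Db\alpha_e^2+\gamma_e .
\]
The block $Q_v(\I-F)W\Lambda$ is the average of $E_{vw}$ over the eight edges at $v$. Convexity and Lemma~\ref{lem:local} now give $\|(\I-F)\tilde\rho\|_2^2\leq\frac18\sum_{(v,w)}\|E_{vw}\|_2^2\lesssim\eta^2$.
\end{proof}

\subsection{Finding the support}

Let $\sv_j$ denote the $j$-th largest singular value.

\begin{lem}\label{lem:count}
Let $F_0=\frac18\sum_{i,a}|a\rangle\langle\pi_i(a)|\otimes T_{i,a}$ for arbitrary $b\times b$ matrices with $\|T_{i,a}\|\leq\kappa$. Then
\[
\sv_j(F_0)\leq\kappa\big(\lambda+\sqrt{b/j}\big)^{1/2}\quad\text{for all $1\leq j\leq Kb$.}
\]
\end{lem}

\begin{proof}
Let $Y,Z$ be the $Kb\times j$ isometries formed by the leading left and right singular vectors, so that $j\sv_j(F_0)\leq\tr(Y^\dagger F_0Z)$. Denote their $b\times j$ blocks by $Y_a,Z_c$, and set $y_a=(Y_a^\dagger Y_a)^{1/2}$ and $z_c=(Z_c^\dagger Z_c)^{1/2}$. These are positive semidefinite matrices of rank at most $b$, with $\sum_ay_a^2=\sum_cz_c^2=\I_j$.

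For $\|T\|\leq\kappa$, polar decomposition and H\"older's inequality give
\[
|\tr(Y_a^\dagger TZ_c)|\leq\kappa\|z_cy_a\|_1\leq\kappa\|z_c^{1/2}\|_4\|z_c^{1/2}y_a^{1/2}\|_2\|y_a^{1/2}\|_4=\kappa\big(\|y_a\|_2\|z_c\|_2\tr(y_az_c)\big)^{1/2}.
\]
By Cauchy--Schwarz,
\begin{equation}\label{eq:count}
j\sv_j(F_0)\leq\kappa\Big(\sum_{a,c}A_{ac}\|y_a\|_2\|z_c\|_2\Big)^{1/2}\Big(\sum_{a,c}A_{ac}\tr(y_az_c)\Big)^{1/2}.
\end{equation}
The first sum is at most $j$, since $\|A\|\leq1$. For the second, apply Fact~\ref{fact:expander} to each coordinate in an orthonormal basis of Hermitian matrices:
\[
\sum_{a,c}A_{ac}\tr(y_az_c)\leq\lambda j+\frac1K\tr\Big(\sum_ay_a\sum_cz_c\Big).
\]
For every unit vector $x$ we have $\sum_c\|z_cx\|\leq(K\sum_c\|z_cx\|^2)^{1/2}=\sqrt K$, so $\|\sum_cz_c\|\leq\sqrt K$. The rank bound gives $\sum_a\tr y_a\leq\sqrt b\sum_a\|y_a\|_2\leq\sqrt{bKj}$. The second sum in \eqref{eq:count} is therefore at most $\lambda j+\sqrt{bj}$, and the claim follows.
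\end{proof}

We combine this with the usual analysis of randomized subspace iteration \cite{HMT11}. Set $\mu=4\cdot10^{-5}$ and $q=\lceil\mu^{-1}\log(10D^3/(\epsilon\delta))\rceil$.

\begin{prop}\label{prop:support}
With probability at least $1-\delta/5$ over $\Omega$, the projector $\hat P=\hat W\hat W^\dagger$ obeys $\|(\I-\hat P)\rh\|_2\lesssim\eta$.
\end{prop}

\begin{proof}
There is nothing to prove if $k=D$. Otherwise, $F$ consists of two off-diagonal parts with respect to the bipartition. Each of them, or its adjoint, has the form in Lemma~\ref{lem:count}. For $j=2^{12}b=k/2$, that lemma gives the bound $(1.05\,(0.884+\frac1{64}))^{1/2}<0.98$. Hence $\sv_{k+1}(F)\leq0.98$, and $\|(\I-F)x\|\geq0.02\|x\|$ on a subspace of codimension $k$.

Moreover, $\|F\|\leq\kappa$, since $F$ is an average over eight matchings of matrices of norm at most $\kappa$. It follows that $J=\I-\frac15(\I-F)^\dagger(\I-F)$ is positive definite and that its $(k+1)$-th largest eigenvalue is at most $1-2\mu$.

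Let $\Pi$ be the spectral projector of $J$ for eigenvalues at least $1-\mu$. Then $5\mu(\I-\Pi)\preceq(\I-F)^\dagger(\I-F)$, so Lemma~\ref{lem:fixed} implies
\begin{equation}\label{eq:outside}
\|(\I-\Pi)\tilde\rho\|_2\lesssim\eta .
\end{equation}

It remains to show that $\ran(J^q\Omega)$ almost contains $\ran\Pi$. Work in an eigenbasis of $J$, ordered by decreasing eigenvalue, and let $\Omega_1$ be the top $k\times k$ part of $\Omega$. A unit vector $x\in\ran\Pi$ is supported on the first $k$ coordinates, so we may set $z=\Omega_1^{-1}J^{-q}x$. The vector $J^q\Omega z$ agrees with $x$ on these coordinates, and therefore
\[
\|J^q\Omega z-x\|\leq\Big(\frac{1-2\mu}{1-\mu}\Big)^q\|\Omega\|\,\|\Omega_1^{-1}\|\leq e^{-\mu q}\|\Omega\|_2\|\Omega_1^{-1}\|_2 .
\]
By Markov's inequality, $\|\Omega\|_2^2\leq10Dk/\delta$ except with probability $\delta/10$. The norm of a row of $\Omega_1^{-1}$ is the inverse distance of one column of $\Omega_1$ from the span of the others. The square of this distance is exponentially distributed with mean one. A union bound gives $\|\Omega_1^{-1}\|_2^2\leq10k^2/\delta$ except with probability $\delta/10$.

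On these two events, the last display is at most $e^{-\mu q}10D^2/\delta\leq\epsilon/D$. Thus the projector $\tilde P=V\hat PV^\dagger$ onto $\ran(J^q\Omega)$ obeys $\|(\I-\tilde P)\Pi\|\leq\epsilon/D\leq\eta$. Together with \eqref{eq:outside}, this gives $\|(\I-\hat P)\rh\|_2=\|(\I-\tilde P)\tilde\rho\|_2\lesssim\eta$.
\end{proof}

\subsection{Recovering the state}

\begin{thm}[Reconstruction guarantee]\label{thm:detail}
Suppose that $V'$ and $\Omega$ are drawn independently of each other and of the settings and data of stage one. With probability at least $1-\delta/2$, conditions (a)--(c) hold and, for every splitting $y-p=f+g$,
\begin{equation}\label{eq:detail}
\|\sigma_\star-\rho\|_1\lesssim\epsilon+\tau_r(\rho)+\sqrt D\,\|f\|_{\ell_2}+\sqrt{r\|g\|_{\ell_1}}.
\end{equation}
\end{thm}

\begin{proof}
Conditions (b) and (c) each involve at most $D$ subspaces. These are independent of the scrambler in question and have dimension at most $2r$ and $k+2r$, respectively. By Lemma~\ref{lem:flat}, the probability that (b) or (c) fails is at most $4D^3e^{-u}\leq\delta/25$. By Proposition~\ref{prop:block}, (a) fails with probability at most $2e^{-u}\leq\delta/50$. The exceptional event in Proposition~\ref{prop:support} does not depend on the splitting and adds $\delta/5$. The total is below $\delta/2$. Assume that none of these events occurs. We may also assume $\|g\|_{\ell_1}\leq1$, since \eqref{eq:detail} is trivial otherwise. Then $\|g\|_{\ell_1}\leq\eta$.

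Put $R=\hat W^\dagger\rh\hat W$ and $E=\rh-\hat WR\hat W^\dagger$. Proposition~\ref{prop:support} gives $\|E\|_2\leq2\|(\I-\hat P)\rh\|_2\lesssim\eta$. The matrix $E$ is supported on $\ran\rh+\ran\hat W$, so (c) implies $\|G_aEG_a^\dagger\|_2\leq1.01\frac{b'}D\|E\|_2$. By (c) again, $Y_a=G_a\hat W$ obeys $Y_a^+Y_a=\I$ and $\|Y_a^+\|^2\leq D/(0.99b')$. Hence
\[
\|\hat R-R\|_2\leq\frac1{0.99}\sum_a\|\hat X_a-Y_aRY_a^\dagger\|_2\lesssim\sum_a\Big(\Delta_a+\frac{b'}D\|E\|_2\Big)\lesssim\eta .
\]
The last step uses Lemma~\ref{lem:local} and Cauchy--Schwarz over the $D/b'$ blocks. So $\hat\rho=\hat W\hat R\hat W^\dagger$ obeys $\|\hat\rho-\rh\|_2\lesssim\eta$.

Let $[\hat\rho]_j$ keep the (at most) $j$ largest positive eigenvalues of $\hat\rho$. It is a closest positive semidefinite matrix of rank at most $j$ in Frobenius norm, so $\|[\hat\rho]_{2r}-\rh\|_2\leq2\|\hat\rho-\rh\|_2$. This difference has rank at most $4r$, and thus
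\[
\beta:=\|[\hat\rho]_{2r}-\rho\|_1\lesssim\sqrt r\,\eta+\tau .
\]
The matrix $[\hat\rho]_r$ is a best rank-$r$ approximation of $[\hat\rho]_{2r}$ in trace norm. Comparing it with $\rho_0$ gives $\|[\hat\rho]_r-[\hat\rho]_{2r}\|_1\leq\beta+\tau$, so $\|[\hat\rho]_r-\rho\|_1\leq2\beta+\tau$. Passing to $\sigma_\star$ at most doubles this distance. Inserting \eqref{eq:eta} proves \eqref{eq:detail}.
\end{proof}

\section{Concrete measurement primitives}\label{sec:primitives}

\subsection{Scramblers from random Pauli rotations}

A random Pauli rotation is $e^{i\theta P/2}$, where $P$ is a uniformly random non-identity $n$-qubit Pauli operator and $\theta$ is uniform in $(-\pi,\pi)$. It takes $\cO(n)$ gates.

\begin{fact}[{\cite[Thm.~1.1 and Sec.~1.1]{HLT24}}]\label{fact:design}
Let $V$ be a product of $\ell$ independent random Pauli rotations and let $U$ be Haar-random. For all $n,j\geq1$,
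\[
\big\|\E(V\otimes\bar V)^{\otimes j}-\E(U\otimes\bar U)^{\otimes j}\big\|\leq\big(1-\tfrac1{4j}\big)^\ell .
\]
\end{fact}

A \emph{scrambler} is such a product with $\ell=\lceil4u^2\log(100e(1+D^2))\rceil=\cO(nu^2)$.

\begin{lem}\label{lem:flat}
There is an absolute constant $C_1\geq1$ such that the following holds. If $\cS$ is a fixed subspace of dimension $d$, and $b\geq C_1(d+u)$ divides $D$, then a scrambler is $b$-flat on $\cS$ with probability at least $1-2D^2e^{-u}$.
\end{lem}

\begin{proof}
Let $W$ be an isometry onto $\cS$. Fix a block $Q=Q_v$ and put $Z=\frac DbW^\dagger V^\dagger Q^\dagger QVW-\I_d$. We need $\|Z\|\leq1/100$.

First let $V$ be Haar-random. For a unit vector $x$, the number $\|QVWx\|$ is a $1$-Lipschitz function of a uniform point on the sphere, and its second moment is $b/D$. By concentration on the sphere \cite[Sec.~5.1]{Ver18}, the variable $\xi=\sqrt{D/b}\,\|QVWx\|-1$ has $L^t$ norm $\cO(\sqrt{t/b})$ for all $t\geq1$. Hence $\langle x|Z|x\rangle=2\xi+\xi^2$ has $L^t$ norm $\cO(\sqrt{t/b}+t/b)$. The norm $\|Z\|$ is at most twice the maximum of $|\langle x|Z|x\rangle|$ over a $\frac14$-net of size at most $81^d$. With $t=d+u$, we obtain
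\[
(\E\|Z\|^u)^{1/u}\leq(\E\|Z\|^t)^{1/t}\lesssim\sqrt{t/b}+t/b .
\]
For large enough $C_1$, this implies $\E_{\mathrm{Haar}}\tr Z^u\leq d\,(100e)^{-u}$.

To pass to a scrambler, expand
\[
\tr Z^u=d+\sum_{j=1}^u\binom uj\Big(-\frac Db\Big)^j\tr\Big(\mathsf C_j\,(Q^\dagger Q)^{\otimes j}\,V^{\otimes j}(WW^\dagger)^{\otimes j}(V^\dagger)^{\otimes j}\Big),
\]
where $\mathsf C_j$ permutes the tensor factors cyclically. Both $\mathsf C_j(Q^\dagger Q)^{\otimes j}$ and $(WW^\dagger)^{\otimes j}$ have Frobenius norm at most $D^{j/2}$. By Fact~\ref{fact:design}, the expectation of the $j$-th trace changes by at most $D^je^{-\ell/4u}$. So $\E\tr Z^u$ changes by at most $(1+D^2)^ue^{-\ell/4u}\leq(100e)^{-u}$.

Since $u$ is even, Markov's inequality gives $\Pr[\|Z\|>1/100]\leq(d+1)e^{-u}\leq2De^{-u}$. A union bound over the blocks finishes the proof.
\end{proof}

\subsection{Stable measurements on a block}

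Blocks have size $B=\cO(r+u)$. If $r\geq u$, we can afford complete tomography of a block. If $r<u$, the block is so small that Haar-random unitaries on it are efficient. We treat this case first.

\begin{lem}\label{lem:haar}
There is an absolute constant $C_2\in\mathbb N$ such that the following holds for $B\geq2^{14}r$ and $m=C_2r$. Let $H_1,\dots,H_m$ be independent Haar-random $B\times B$ unitaries. With probability at least $1-e^{-B}$, every Hermitian $\Delta$ obeys
\begin{equation}\label{eq:nsp}
\|\Delta\|_2\leq\frac{20}m\sum_j\|p_{H_j}(\Delta)\|_{\ell_1}+\frac{\|\Delta\|_1}{4\sqrt r}.
\end{equation}
\end{lem}

\begin{proof}
Let $t=84^2r\leq B/2$. Write $X^\circ=X-\tr(X)\I/B$ and define the seminorm $\Phi(X)=\frac1m\sum_j\|p_{H_j}(X^\circ)\|_{\ell_1}$. Let $\mathcal X$ be the set of Hermitian matrices with rank at most $t$ and Frobenius norm one. For $X\in\mathcal X$ we have $\frac12\leq\|X^\circ\|_2^2\leq1$.

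For a Haar-random $H$, it is known that $\E\|p_H(X^\circ)\|_{\ell_1}\geq\frac13\|X^\circ\|_2$ and $\E\|p_H(X^\circ)\|_{\ell_2}^2=\|X^\circ\|_2^2/(B+1)$; see \cite{AE07} and \cite[App.~B.1]{FBK20}. Therefore $0.23\leq\E\Phi(X)\leq1$.

For unitaries $H,H'$ we have
\[
\|p_H(X^\circ)-p_{H'}(X^\circ)\|_{\ell_1}\leq\|HXH^\dagger-H'XH'^\dagger\|_1\leq2\|H-H'\|_2 .
\]
So $\Phi(X)$ is a $2/\sqrt m$-Lipschitz function of $(H_j)$, with respect to the $\ell_2$-sum of the Frobenius metrics. An $L$-Lipschitz function of independent Haar-random $B\times B$ unitaries deviates from its mean by $x$ with probability at most $2e^{-cBx^2/L^2}$, for an absolute $c>0$ \cite[Cor.~17]{MM13}. Hence $\Phi(X)\in[0.2,1.1]$ except with probability $2e^{-c'Bm}$.

The set $\mathcal X$ has a $\frac1{100}$-net of size $e^{\cO(Bt)}$, by the volume argument of \cite[Lem.~3.1]{CP11}. For large enough $C_2$, the bounds on $\Phi$ hold on the whole net with probability at least $1-e^{-B}$. The difference between $X\in\mathcal X$ and its nearest net point is a sum of two Hermitian matrices of rank at most $t$ and Frobenius norm at most $\frac1{100}$. This gives $\sup_{\mathcal X}\Phi\leq1.1+0.02\sup_{\mathcal X}\Phi$, and consequently $\frac1{10}\leq\Phi\leq2$ on all of $\mathcal X$.

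Now split $\Delta=\Delta_0+\Delta_1+\cdots$ into groups of $t$ eigenvalues, ordered by decreasing modulus. As in \eqref{eq:shell}, $\sum_{i\geq1}\|\Delta_i\|_2\leq\|\Delta\|_1/\sqrt t$. Therefore
\[
\|\Delta\|_2\leq10\Phi(\Delta_0)+\frac{\|\Delta\|_1}{\sqrt t}\leq10\Phi(\Delta)+\frac{21\|\Delta\|_1}{\sqrt t}.
\]
Finally, $\|p_H(\Delta^\circ)\|_{\ell_1}\leq\|p_H(\Delta)\|_{\ell_1}+|\tr\Delta|\leq2\|p_H(\Delta)\|_{\ell_1}$ and $21/\sqrt t=1/(4\sqrt r)$.
\end{proof}

\begin{prop}\label{prop:block}
For each block size $B\in\{2b,b'\}$ in use, one can draw a list of $\cO(r)$ unitaries that is stable with probability at least $1-e^{-u}$. Each unitary takes $\cO(u^2)$ gates. The decoder uses time $\tcO(B^3)$ and memory $\tcO(B^2)$.
\end{prop}

\begin{proof}
\emph{Case 1: $r\geq u$ or $B\leq2^{14}r$.} Then $r\leq B=\cO(r)$. Take $B+1$ mutually unbiased stabilizer bases \cite{BBRV02}. Each is implemented by a Clifford circuit with $\cO(\log^2B)$ gates, and together they satisfy
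\[
\sum_jH_j^\dagger\,\mathrm{diag}(p_{H_j}(X))\,H_j=X+\tr(X)\I .
\]
Hence all singular values of the map $X\mapsto(p_{H_j}(X))_j$ are at least one. The least-squares estimate therefore has Frobenius error at most $\|f+g\|_{\ell_2}\leq\|f\|_{\ell_2}+\|g\|_{\ell_1}$, which implies \eqref{eq:stable}. This estimate equals $Y-\tr(Y)\I/(B+1)$ with $Y=\sum_jH_j^\dagger\mathrm{diag}(y_j)H_j$. Applying the circuits gate by gate computes it in time $\tcO(B^3)$.

\emph{Case 2: $r<u$ and $B>2^{14}r$.} Then $B=\cO(u)$. Also $B\geq u$, either by the choice of $b,b'$ or because $B=D>2^{14}$ and $u\leq\sqrt D+3\log D+7$. Draw the unitaries from Lemma~\ref{lem:haar} and assume \eqref{eq:nsp}. Each unitary takes $\cO(B^2)$ gates \cite{SBM06}. The decoder minimizes $\frac1m\sum_j\|y_j-p_{H_j}(Z)\|_{\ell_1}$ over $Z\succeq0$, up to additive error $\omega$. This semidefinite program is solved in time $\mathrm{poly}(u,\log(1/\omega))=\tcO(1)$.

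Let $\Delta=\hat X-X$ and
\[
\zeta=\omega+\frac1m\sum_j\|f_j+g_j\|_{\ell_1}\leq\omega+\sqrt{B/r}\,\|f\|_{\ell_2}+\|g\|_{\ell_1}.
\]
Since $X$ is feasible, $|\tr\Delta|\leq\frac1m\sum_j\|p_{H_j}(\Delta)\|_{\ell_1}\leq2\zeta$. Since $-\Delta\preceq X$, the ordered eigenvalues of $-\Delta$ are at most those of $X$. So the negative part of $\Delta$ has trace at most $\sqrt r\|\Delta\|_2+\tau_r(X)$, and
\[
\|\Delta\|_1\leq2\zeta+2\sqrt r\|\Delta\|_2+2\tau_r(X).
\]
Inserting both bounds into \eqref{eq:nsp} and rearranging gives $\|\Delta\|_2\leq81\zeta+\tau_r(X)/\sqrt r$. This implies \eqref{eq:stable}.
\end{proof}

\subsection{Gate count}\label{sub:gates}

A setting consists of one scrambler, at most one permutation $S_i$, and one block unitary. The scrambler has $\cO(n^2u^2)$ gates and the block unitary has $\cO(u^2)$. Each $S_i$ is a controlled addition or subtraction modulo a power of two. The Fourier adder implements it with $\cO(n^2)$ gates and no ancillas \cite{Dra00}. The total is $\cO(n^2\log^2(D/\delta))$, and none of these circuits depends on $\epsilon$.

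\subsection{Clifford circuits (non-example)}

A Clifford measurement sees only those stabilizers of a state that are diagonal in its basis. This observation is familiar from stabilizer state learning, and it gives the following bound.

\begin{prop}\label{prop:clifford}
Let $r<D$ be a power of two. Suppose that a protocol chooses $M$ Clifford settings nonadaptively, possibly at random, and receives their exact outcome distributions. If it achieves $\|\sigma_\star-\rho\|_1<1$ with probability at least $\frac34$ for every rank-$r$ state $\rho$, then $M\geq\frac12r\log_2(D/r)$.
\end{prop}

\begin{proof}
Let $d=\log_2(D/r)$ and identify Pauli operators, up to phase, with $\mathbb F_2^{2n}$. Draw a uniformly random $d$-dimensional subspace $\mathcal G$ of commuting Paulis. It has $2^d$ mutually orthogonal joint eigenspaces of dimension $r$. Let $\rho$ be maximally mixed on a uniformly random one of them.

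Condition on the settings. The Paulis that are diagonal in the $j$-th basis form a subspace $\mathcal L_j$ with $D$ elements. The $j$-th outcome distribution is determined by their expectation values, and these vanish outside $\mathcal L_j\cap\mathcal G$.

Suppose that these intersections do not span $\mathcal G$. Then some nonzero linear functional on $\mathcal G$ vanishes on all of them. Flipping the eigenvalue signs according to this functional pairs up the $2^d$ states. Paired states give the same data and are at trace-norm distance two. Conditioned on such a $\mathcal G$, the success probability is at most $\frac12$.

Each non-identity Pauli lies in $\mathcal G$ with probability $(2^d-1)/(D^2-1)$. So $\mathcal L_j\cap\mathcal G$ contains on average $(2^d-1)/(D+1)\leq1/r$ nonzero elements. Spanning $\mathcal G$ requires at least $d$ such elements in total, which by Markov's inequality has probability at most $M/(rd)$. Hence $\frac34\leq\frac12+\frac M{2rd}$.
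\end{proof}

\section{Stability with respect to shot noise and experimental errors}\label{sec:stability}

We assume that the shots are independent given the settings. The distribution of a shot may depend on its own setting $U$ and on its position in the experiment, but must lie within $\ell_1$ distance $\nu$ of $p_U(\rho)$. This covers state preparation and measurement errors of total size $\nu$. The ideal experiment has $\nu=0$.

We use the following form of Talagrand's inequality \cite[Thm.~4]{Mas00}. Let $\xi_i$ be independent centered random vectors in a Euclidean space, with $\|\xi_i\|\leq L$ and $\sum_i\E\langle x,\xi_i\rangle^2\leq\varsigma^2$ for all unit vectors $x$. Then, with probability at least $1-e^{-u}$,
\begin{equation}\label{eq:talagrand}
\Big\|\sum_i\xi_i\Big\|\lesssim\E\Big\|\sum_i\xi_i\Big\|+\varsigma\sqrt u+Lu .
\end{equation}

\begin{thm}[Sample complexity and robustness]\label{thm:noise}
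With $s=\lceil Dr/\epsilon^2\rceil$ shots per setting, the output of Algorithm~\ref{alg:main} obeys
\[
\|\sigma_\star-\rho\|_1\lesssim\epsilon+\tau_r(\rho)+r\sqrt\nu
\]
with probability at least $1-\delta$.
\end{thm}

\begin{proof}
Couple each actual outcome with an ideal outcome drawn from $p_U(\rho)$, independently across shots, so that the two differ with probability at most $\nu/2$. Let $y^{\mathrm{id}}$ be the frequencies of the ideal outcomes. We apply Theorem~\ref{thm:detail} with $f=y^{\mathrm{id}}-p$ and $g=y-y^{\mathrm{id}}$.

Under (b) and (c), every block has $\tr(G_e\rho G_e^\dagger)\leq1.01B/D$, and so $\|p\|_{\ell_\infty}\lesssim(r+u)/D$. This last property depends only on the settings. Condition on any settings that have it.

The vector $f$ is a sum of $Ms$ independent centered vectors, one per shot, each of norm at most $\sqrt2/s$. We have $\E\|f\|_{\ell_2}^2\leq M/s$ and may take $\varsigma^2=\|p\|_{\ell_\infty}/s$. Since $M\lesssim r$ and $u^2\lesssim D\leq s$, Eq.~\eqref{eq:talagrand} gives
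\[
\|f\|_{\ell_2}\lesssim\sqrt{\frac Ms}+\sqrt{\frac{u(r+u)}{Ds}}+\frac us\lesssim\sqrt{\frac rs}\leq\frac\epsilon{\sqrt D}
\]
except with probability $e^{-u}$.

By a Chernoff bound, the two records differ in $\cO(Ms\nu+u)$ shots, except with probability $e^{-u}$. Each such shot contributes at most $2/s$ to $\|g\|_{\ell_1}$. Hence $r\|g\|_{\ell_1}\lesssim r^2\nu+ru/s\lesssim r^2\nu+\epsilon^2$.

Insert both bounds into \eqref{eq:detail}. The total failure probability is at most $\delta/2+2e^{-u}\leq\delta$.
\end{proof}

Preparation errors that do not depend on the setting or the shot enter only linearly. If the source emits a fixed state within trace-norm distance $\nu$ of a rank-$r$ target, then $\tau_r$ of the emitted state is at most $\nu$. Applying Theorem~\ref{thm:noise} to the emitted state recovers the target to accuracy $\cO(\epsilon+\nu)$.

\section{Classical postprocessing complexity}\label{sec:postprocessing}

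We count arithmetic operations and stored numbers. Diagonalizing a $B\times B$ matrix is charged $\tcO(B^3)$ operations.

\begin{prop}\label{prop:cost}
Given the histograms, Algorithm~\ref{alg:main} runs in time $\tcO(Dr^2)$ and memory $\tcO(Dr)$.
\end{prop}

\begin{proof}
Recall that $b,b',k=\tcO(r)$ and $q,\ell=\tcO(1)$. Each stage has $\cO(D/B)$ blocks of size $B$. Decoding a block, evaluating \eqref{eq:transfer} and forming $Y_a^+\hat X_a(Y_a^+)^\dagger$ each take time $\tcO(B^3)$. These steps cost $\tcO(DB^2)$ in total.

The matrix $F$ has $\cO(D/b)$ nonzero blocks of size $b\times b$. Multiplying a $D\times k$ matrix by $J$ therefore takes time $\cO(Dbk)$, and this is done $q$ times. Orthonormalization takes time $\cO(Dk^2)$. A Pauli rotation has at most two nonzero entries per row, so applying $V^\dagger$ or $V'$ to $k$ vectors takes time $\tcO(Dk)$. To produce the output, we diagonalize the $k\times k$ matrix $\hat R$ and multiply at most $r$ eigenvectors by $\hat W$. Each of these costs is $\tcO(Dr^2)$.

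The histograms occupy $MD$ numbers, the matrix $F$ occupies $\cO(Db)$ and the iterates occupy $\cO(Dk)$. The circuit descriptions and the workspace for one block add $\tcO(r^2)$.
\end{proof}

The histograms can be accumulated during the experiment, with one counter update per shot.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Proposition~\ref{prop:block} gives $M=\cO(r)$, and the gates are counted in App.~\ref{sub:gates}. Apply Theorem~\ref{thm:noise} with $\nu=0$ and with $\epsilon$ replaced by a sufficiently small constant multiple of itself. This gives the error bound with $N=Ms=\cO(Dr^2/\epsilon^2)$ copies. Proposition~\ref{prop:cost} gives the runtime and memory.
\end{proof}

\end{document}
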